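\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\upO}{O}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
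\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Branching laws via a Radon transform]{Branching laws for Stein's complementary series and Speh representations via a Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the branching laws from $\GL(2n,\RR)$ to $\GL(2n-1,\RR)$ stated by Ditlevsen and Frahm for unitary degenerate series, Stein's complementary series, small irreducible quotients and Speh representations. A single Radon transform handles all four families. It carries the invariant form for $\GL(2n,\RR)$ to the one for $\GL(2n-2,\RR)$ times a Riesz kernel in one variable, because the determinant defining the form becomes block triangular.
\end{abstract}

\maketitle

\section*{Introduction}

The degenerate series of $G=\GL(2n,\RR)$ attached to the Grassmannian of $n$-planes gives rise to four families of irreducible unitary representations, among them Stein's complementary series and Speh representations. Ditlevsen and Frahm~\cite{DF25} decomposed their restrictions to $H=\GL(2n-1,\RR)$ by continuing a Plancherel formula away from the unitary axis. This requires two meromorphic families of symmetry breaking operators, their functional equations, a cancellation of poles and estimates in the spectral parameter.

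In this paper we start instead in the range where the invariant form is a convergent integral. There a change of variables expresses it through the form for $\GL(2n-2,\RR)$. The resulting identity only involves compactly supported functions, so it extends to all parameters at once. We first state the results.

\subsection*{Branching laws}

For $\xi\in(\ZZ/2\ZZ)^2$ with $\xi_1=\xi_2$ and $\lambda\in\CC^2$, let $\pi_{\xi,\lambda}$ be the representation of $G$ obtained by normalized parabolic induction from the character $|\det|_{\xi_1}^{\lambda_1}\otimes|\det|_{\xi_2}^{\lambda_2}$ of $\GL(n,\RR)\times\GL(n,\RR)$. Put $s=\lambda_1-\lambda_2$. In the following cases $\pi_{\xi,\lambda}$ carries an invariant positive semidefinite Hermitian form (see Section~\ref{sec:Unitary}). Dividing by the null space and completing, one obtains:
\begin{enumerate}
\item the \emph{unitary degenerate series} $\pi_{\xi,\lambda}^{\mathrm{unit.}}$, where $\lambda\in i\RR^2$;
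\item \emph{Stein's complementary series} $\pi_{\xi,\lambda}^{\mathrm{c.s.}}$, where $\lambda=(\frac s2,-\frac s2)$ and $s\in(-1,1)\setminus\{0\}$;
\item the \emph{small irreducible quotients} $\pi_{\xi,\lambda}^{\mathrm{small}}$, where $\lambda=(\frac s2,-\frac s2)$ and $s\in\{1,\dots,n\}$;
\item the \emph{Speh representations} $\pi_{\xi,\lambda}^{\mathrm{Speh}}$, where $\lambda=(\frac s2,-\frac s2)$ and $s\in\{-1,-3,-5,\dots\}$.
\end{enumerate}
Their counterparts for $\GL(2n-2,\RR)$ are called $\varpi_{\xi,\lambda}^\square$. The value $s=n$ gives a character of $G$ and has no counterpart, so it is left out, as in \cite[Theorem 5.6]{DF25}. Let $Q_H\subseteq H$ be the group of block upper triangular matrices with block sizes $(2n-2,1)$, and let $\chi_{\eta,\nu}(r)=|r|^\nu_\eta$ for $r\in\RR^\times$.

\begin{thmalph}[see Corollary~\ref{cor:Branching}]\label{thm:A}
Let $\square\in\{\mathrm{unit.},\mathrm{c.s.},\mathrm{small},\mathrm{Speh}\}$ and $s\neq n$. Then
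\[
\pi_{\xi,\lambda}^\square|_H\simeq\bigoplus_{\eta\in\ZZ/2\ZZ}\int_{i\RR}^\oplus\Ind_{Q_H}^H(\varpi_{\xi,\lambda}^\square\otimes\chi_{\eta,\nu})\,d\nu.
\]
\end{thmalph}

This is the main theorem of \cite{DF25} with one correction. The integral is printed there over $i\RR_+$, but it has to be taken over all of $i\RR$ (see Remark~\ref{rem:HalfLine}).

\subsection*{The mirabolic subgroup}

We obtain Theorem~\ref{thm:A} by way of the groups
\[
M=\left\{\begin{pmatrix}h&v\\0&1\end{pmatrix}:h\in H,\ v\in\RR^{2n-1}\right\}\supseteq
S=\left\{\begin{pmatrix}a&*&*\\0&1&b\\0&0&1\end{pmatrix}:a\in\GL(2n-2,\RR),\ b\in\RR\right\}.
\]

\begin{thmalph}[see Theorem~\ref{thm:Mirabolic}]\label{thm:B}
Under the same assumptions, $\pi_{\xi,\lambda}^\square|_M$ is unitarily induced from the representation $e^{ib}\varpi_{\xi,\lambda}^\square(a)$ of $S$.
\end{thmalph}

The proof has two ingredients. First, the vectors supported in the open $M$-orbit in the Grassmannian are dense, essentially because a bounded polynomial is constant (Lemma~\ref{lem:Density}). Second, for such vectors the invariant form factors through a Radon transform (Proposition~\ref{prop:Recursion}). A Fourier transform in one variable then gives the isomorphism explicitly.

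\subsection*{Relation to other work}

In the language of \cite{Sah89}, Theorem~\ref{thm:B} says that $\varpi^\square_{\xi,\lambda}$ is adduced from $\pi^\square_{\xi,\lambda}$. This statement is due to Sahi~\cite{Sah90} for the complementary series and to Sahi--Stein~\cite{SS90} for the Speh representations. That it implies the branching law was pointed out in \cite[Remark 5.10]{DF25}. What we contribute is the proof of Theorem~\ref{thm:B}. The papers \cite{Sah90,SS90} treat one family each and work with weighted $L^2$-models built from the Fourier transform on $\RR^{n\times n}$. The alternative argument for the small quotients in \cite[Remark 5.11]{DF25} rests on identifying them with degenerate series for other parabolic subgroups. We need none of these realizations, nor the functional equation for $|\det|^s$ on matrix space, nor Kirillov's conjecture.

The idea of treating the four families together by analytic continuation comes from \cite{DF25}. Fourier analysis along the unipotent radical of $M$ is the classical method of Kirillov, Gelfand--Kazhdan and Bernstein--Zelevinsky. For smooth representations, Aizenbud--Gourevitch--Sahi~\cite{AGS15} showed that it leads from the degenerate series of $\GL(2n,\RR)$ to that of $\GL(2n-2,\RR)$, and Gourevitch~\cite{Gou15} used this to study composition series by induction. We do not use these results, but our operator $J_1$ plays the same role.

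\subsection*{Notation}

We write $|r|^\nu_\eta=\sgn(r)^\eta|r|^\nu$, and $[x]$ for the column space of a matrix $x$. The set of $d\times p$ matrices with orthonormal columns is $\St_{d,p}$. Compact groups and their homogeneous spaces carry their invariant probability measures. We embed $\RR^{2n-2}\subseteq\RR^{2n-1}$ by the first coordinates and $K=\upO(2n-1)\subseteq H\subseteq G$ by the upper left block. The symbol $\doteq$ means equality up to a positive factor depending only on $n$. Empty determinants equal $1$, so that $n=1$ is allowed throughout.

\section{Degenerate series representations and unitarizable quotients}

This section fixes a model for the representations and recalls the known facts that enter their definition.

\subsection{Degenerate series representations of \texorpdfstring{$G$}{G}}

Let $\calI_n(s)$ be the space of smooth functions $f$ on the matrices $x\in\RR^{2n\times n}$ of rank $n$ which have \emph{degree} $-s-n$, that is,
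\[
f(xa)=|\det a|^{-s-n}f(x)\qquad(a\in\GL(n,\RR)).
\]
Restriction to $\St_{2n,n}$ identifies $\calI_n(s)$ with $C^\infty(\Gr)$, where $\Gr$ is the Grassmannian of $n$-planes in $\RR^{2n}$. We realize the degenerate series on $\calI_n(s)$ by
\[
\pi_{\xi,\lambda}(g)f(x)=|\det g|_{\xi_1}^{\lambda_2-\frac n2}f(g^{-1}x).
\]
The vector $f$ corresponds to $F(g)=|\det g|_{\xi_1}^{\frac n2-\lambda_2}f\big(g\binom{I_n}{0}\big)$ in the induced picture. Continuous functions $\Phi$ of degree $-2n$ are densities on $\Gr$, so they satisfy the standard formulas
\begin{equation}\label{eq:Density}
\int_{\St_{2n,n}}\Phi(gx)\,dx=\int_{\St_{2n,n}}\Phi(x)\,dx\doteq\int_{\RR^{n\times n}}\Phi\begin{pmatrix}I_n\\X\end{pmatrix}dX\qquad(|\det g|=1).
\end{equation}

\subsection{Unitary representations of \texorpdfstring{$G$}{G}}\label{sec:Unitary}

Let $\gamma_n(s)=\prod_{j=0}^{n-1}\Gamma(\frac{s-j}2)$. For $\Re s>n$ define a bilinear form on $\calI_n(s)$ by
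\begin{equation}\label{eq:Form}
B_{n,s}(f,f')=\frac1{\gamma_n(s)}\iint_{\St_{2n,n}^2}|\det(x,x')|^{s-n}f(x)f'(x')\,dx\,dx'.
\end{equation}
By \eqref{eq:Density} we have $B_{n,s}(f,f')\doteq\int_{\upO(2n)}F(k)\,\mathbf TF'(k)\,dk$, where
\[
\mathbf TF(g)=\frac1{\gamma_n(s)}\int_{\RR^{n\times n}}|\det X|^{s-n}F\left(g\begin{pmatrix}I_n&0\\X&I_n\end{pmatrix}\right)dX
\]
is the Knapp--Stein operator, normalized as in \cite{DF25}. (This is its familiar description as a cosine transform, cf.~\cite{OP12}.) By \cite[Theorem 5.12]{BSZ06}, $B_{n,s}$ extends to an entire family of continuous bilinear forms on $C^\infty(\Gr)$. The Banach--Steinhaus theorem then gives, for $s$ in any compact set, a uniform bound
\begin{equation}\label{eq:Bound}
|B_{n,s}(f,f')|\leq C\|f\|_{C^N}\|f'\|_{C^N}.
\end{equation}

The invariant Hermitian form on $\calI_n(s)$ is
\[
\langle f,f'\rangle=\int_{\St_{2n,n}}f(x)\overline{f'(x)}\,dx\quad\text{in case (1)},\qquad
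\langle f,f'\rangle=B_{n,s}(f,\overline{f'})\quad\text{in cases (2)--(4)}.
\]
It is positive semidefinite, and the completed quotient $\calH_n$ by its null space is an irreducible unitary representation of $G$ (see \cite{BSZ06,Sah95,SS90}, or the summary in \cite[Section 2.2]{DF25}). This defines $\pi^\square_{\xi,\lambda}$, and we use nothing else about it.

We fix $(\xi,\lambda)$ in one of the four families with $s\neq n$, and abbreviate $\pi=\pi^\square_{\xi,\lambda}$ and $\varpi=\varpi^\square_{\xi,\lambda}$. The same letters denote the actions on $\calI_n(s)$ and $\calI_{n-1}(s)$. In all cases
\begin{equation}\label{eq:Parameters}
\Re s<n\qquad\text{and}\qquad2\Re\lambda_2=-\Re s.
\end{equation}

\section{The open \texorpdfstring{$M$}{M}-orbit in the Grassmannian}

Let $\Omega\subseteq\Gr$ be the open set of all $[x]$ for which the last row of $x$ is non-zero. It is $M$-equivariantly identified with the manifold of affine $(n-1)$-planes in $\RR^{2n-1}$: the plane $v+[u]$ corresponds to the column space of $\left(\begin{smallmatrix}u&v\\0&1\end{smallmatrix}\right)$. In this section we show how to integrate over $\Omega$, and that its complement can be ignored.

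For any $s\in\CC$ let $\calI_n^c(s)\subseteq\calI_n(s)$ be the $M$-invariant subspace of functions with compact support in $\Omega$. The formula
\begin{equation}\label{eq:Affine}
\phi(v+[u])=f\begin{pmatrix}u&v\\0&1\end{pmatrix}\qquad(u\in\St_{2n-1,n-1},\ v\in[u]^\perp)
\end{equation}
identifies $\calI_n^c(s)$ with $C_c^\infty(\Omega)$. As an element of $C^\infty(\Gr)$, the function $f$ is $(1+|v|^2)^{\frac{s+n}2}\phi$. For fixed $\phi$ it is therefore entire in $s$.

\subsection{Two integral formulas}

Both formulas are classical. The second is of Blaschke--Petkantschin type (cf.~\cite[Section 7.2]{SW08}) and reflects that two generic $(n-1)$-dimensional subspaces of $\RR^{2n-1}$ span a hyperplane.

\begin{lemma}
If $\Phi$ is continuous of degree $-2n$ with compact support in $\Omega$, then
\begin{equation}\label{eq:Int1}
\int_{\St_{2n,n}}\Phi(x)\,dx\doteq\int_{\St_{2n-1,n-1}}\int_{[u]^\perp}\Phi\begin{pmatrix}u&v\\0&1\end{pmatrix}dv\,du.
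\end{equation}
If $\Psi$ is a continuous function of two $(n-1)$-dimensional subspaces of $\RR^{2n-1}$, then
\begin{equation}\label{eq:Int2}
\iint_{\St_{2n-1,n-1}^2}\!\Psi([u],[u'])\,du\,du'\doteq\int_K\iint_{\St_{2n-2,n-1}^2}\!\Psi(k[u],k[u'])\,|\det(u,u')|\,du\,du'\,dk.
\end{equation}
\end{lemma}

\begin{proof}
Via \eqref{eq:Affine}, both sides of \eqref{eq:Int1} are Radon measures on $\Omega$. They are invariant under the motion group $K\ltimes\RR^{2n-1}$, the left one by \eqref{eq:Density}. This group is transitive on $\Omega$, so they are proportional.

For \eqref{eq:Int2}, consider two measures on the matrices $z\in\RR^{(2n-1)\times(2n-2)}$ of full rank: Lebesgue measure, and the image of $|\det y|\,dk\,dy$ under $(k,y)\mapsto k\binom y0$, where $dy$ is Lebesgue measure on $\RR^{(2n-2)\times(2n-2)}$. Both are left $K$-invariant and scale by $|\det a|^{2n-1}$ under $z\mapsto za$. As $K\times\GL(2n-2,\RR)$ acts transitively, they are proportional. Split $z=(z_1,z_2)$ and $y=(y_1,y_2)$ into blocks of $n-1$ columns, and integrate $\Psi([z_1],[z_2])e^{-\tr z^\intercal z}$ against both measures. If $u,u'$ are orthonormal bases of $[y_1],[y_2]$, then
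\[
|\det y|=|\det(u,u')|\det(y_1^\intercal y_1)^{\frac12}\det(y_2^\intercal y_2)^{\frac12}.
\]
The measures $e^{-\tr z_j^\intercal z_j}dz_j$ and $\det(y_j^\intercal y_j)^{\frac12}e^{-\tr y_j^\intercal y_j}dy_j$ are finite and orthogonally invariant. Passing to column spaces turns them into multiples of the invariant measures, and \eqref{eq:Int2} follows.
\end{proof}

\subsection{A dense subspace}

We need the following well-known case of the Mautner phenomenon (cf.~\cite{Moo66}), and include its standard proof.

\begin{lemma}\label{lem:Mautner}
In a unitary representation of $\SL(2,\RR)$, a vector $\psi$ fixed by the upper unipotent matrices is fixed by the whole group.
\end{lemma}

\begin{proof}
We may assume $\|\psi\|=1$. By right invariance, $c(g)=\langle g\psi,\psi\rangle$ is a continuous function of the first column $(p,q)$ of $g$. By left invariance it is independent of $p$ if $q\neq0$. Hence $c(p,0)=c(1,0)=1$, so all upper triangular matrices fix $\psi$. Then $c$ is constant on their dense double coset $\{q\neq0\}$, and thus $c=1$.
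\end{proof}

\begin{lemma}\label{lem:Density}
The image of $\calI_n^c(s)$ is dense in $\calH_n$.
\end{lemma}

\begin{proof}
Let $\psi\in\calH_n$ be orthogonal to $\calI_n^c(s)$. Then $\ell(f)=\langle f,\psi\rangle$ is a distribution on $\Gr$ of order at most some $N$, by \eqref{eq:Bound} in cases (2)--(4) and trivially in case (1). Its support lies in $\Gr\setminus\Omega$. Hence $\ell$ annihilates every function whose derivatives of order $\leq N$ vanish on $\Gr\setminus\Omega$ (see \cite[Theorem 2.3.3]{Hor90}).

Fix $j<2n$ and let $g_t\in G$ be the elementary matrix that adds $t$ times the last row to the $j$-th row. Let $f\in\calI_n(s)$. By the chain rule, each term of $\frac{d^{N+1}}{dt^{N+1}}f(g_tx)$ contains $N+1$ factors from the last row of $x$, so $\ell$ annihilates this function. Therefore
\[
t\mapsto\ell(\pi(g_t)^{-1}f)=\langle f,\pi(g_t)\psi\rangle
\]
is a polynomial. It is bounded by unitarity, hence constant. As $f$ was arbitrary, $\pi(g_t)\psi=\psi$.

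By Lemma~\ref{lem:Mautner}, the copy of $\SL(2,\RR)$ in the coordinates $j$ and $2n$ fixes $\psi$, so it preserves $\supp\ell$. It contains an element interchanging the rows $j$ and $2n$ up to sign. For $[x]\in\supp\ell$, the $j$-th row of $x$ thus vanishes along with the last one. This holds for every $j$, which is impossible. So $\supp\ell$ is empty and $\psi=0$.
\end{proof}

\section{A Plancherel formula for the invariant norm}

We now compute the norm of a vector in $\calI_n^c(s)$ in terms of the norm of $\calH_{n-1}$.

\subsection{A Radon transform}

For $u\in\RR^{(2n-2)\times(n-1)}$ of rank $n-1$, let $d_uw$ be the Lebesgue measure on $\RR^{2n-2}/[u]$ for which the parallelepiped spanned by $w_1,\dots,w_{n-1}$ has volume $|\det(u,w_1,\dots,w_{n-1})|$. If $u$ has orthonormal columns, this is the Euclidean measure on the orthogonal complement of $[u]$ in $\RR^{2n-2}$. For any $s\in\CC$, $f\in\calI_n^c(s)$ and $t,\tau\in\RR$ put
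\[
R_tf(u)=\int_{\RR^{2n-2}/[u]}f\begin{pmatrix}u&w\\0&t\\0&1\end{pmatrix}d_uw,\qquad J_\tau f=\int_\RR e^{it\tau}R_tf\,dt.
\]
The measure $d_uw$ has degree $1$ in $u$, so $R_tf$ has degree $-s-(n-1)$. Since $f$ has compact support in $\Omega$, the map $t\mapsto R_tf$ is smooth and compactly supported with values in $\calI_{n-1}(s)$.

\begin{lemma}\label{lem:Equivariance}
For $q=\left(\begin{smallmatrix}a&*&*\\0&r&b\\0&0&1\end{smallmatrix}\right)$ with $a\in\GL(2n-2,\RR)$, $r\in\RR^\times$ and $b\in\RR$ we have
\[
J_1\big(\pi(q)^{-1}f\big)=|r|_{\xi_1}^{\frac n2-\lambda_2-1}|\det a|^{-\frac12}e^{-ib/r}\varpi(a)^{-1}J_{1/r}f.
\]
\end{lemma}

\begin{proof}
Multiplication by $q$ replaces $(u,w,t)$ by $(au,w',rt+b)$, where $w'-aw$ does not depend on $w$. Since $d_{au}w'=|\det a|\,d_uw$, we get
\begin{align*}
R_t\big(\pi(q)^{-1}f\big)(u)&=|r\det a|_{\xi_1}^{\frac n2-\lambda_2}|\det a|^{-1}R_{rt+b}f(au)\\
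&=|r|_{\xi_1}^{\frac n2-\lambda_2}|\det a|^{-\frac12}\big(\varpi(a)^{-1}R_{rt+b}f\big)(u).
\end{align*}
Now integrate against $e^{it}$.
\end{proof}

\subsection{Relating the two invariant forms}

Recall from \cite[Chapters I and II]{GS64} that the Riesz distributions $\rho_s(t)=|t|^{s-n}/\Gamma(\frac{s-n+1}2)$ on $\RR$ are entire in $s$, and that for $\Re s<n$ and $\beta\in C_c^\infty(\RR)$
\begin{equation}\label{eq:Riesz}
\rho_s(\beta)=\frac{2^{s-n}}{\Gamma(\frac12)\Gamma(\frac{n-s}2)}\int_\RR\widehat\beta(\tau)|\tau|^{n-1-s}\,d\tau,\qquad\text{where }\widehat\beta(\tau)=\int_\RR e^{it\tau}\beta(t)\,dt.
\end{equation}
For $k\in K$ we write $f_k(x)=f(kx)$.

\begin{proposition}\label{prop:Recursion}
For all $s\in\CC$ and $f,f'\in\calI_n^c(s)$ we have $B_{n,s}(f,f')\doteq\rho_s(\beta)$, where
\[
\beta(t)=\int_K\int_\RR B_{n-1,s}(R_{t+t'}f_k,R_{t'}f'_k)\,dt'\,dk.
\]
\end{proposition}

\begin{proof}
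First let $\Re s>n$. The integrand in \eqref{eq:Form} is continuous and has degree $-2n$ in each variable. Apply \eqref{eq:Int1} in both variables and then \eqref{eq:Int2} to the two outer integrals. Write the vectors orthogonal to $k[u]$ as $k\binom wt$ with $w\in\RR^{2n-2}$, $w\perp[u]$ and $t\in\RR$, and likewise for $u'$. The factor $|\det(x,x')|$ becomes
\[
\left|\det\begin{pmatrix}u&u'&w&w'\\0&0&t&t'\\0&0&1&1\end{pmatrix}\right|=|\det(u,u')|\,|t-t'|.
\]
This does not involve $w$ and $w'$, so the integrals over these variables are Radon transforms. Together with the Jacobian in \eqref{eq:Int2} we obtain
\begin{multline*}
\gamma_n(s)B_{n,s}(f,f')\doteq\int_K\iint_{\RR^2}|t-t'|^{s-n}\\
\times\iint_{\St_{2n-2,n-1}^2}|\det(u,u')|^{s-(n-1)}R_tf_k(u)\,R_{t'}f'_k(u')\,du\,du'\,dt\,dt'\,dk.
\end{multline*}
This is the assertion, because $\gamma_n(s)=\Gamma(\frac{s-n+1}2)\gamma_{n-1}(s)$.

Now let $s$ vary, keeping the functions $\phi,\phi'\in C_c^\infty(\Omega)$ of \eqref{eq:Affine} fixed. Then $f$ and $f'$ are entire in $s$, and by \eqref{eq:Bound} so is $B_{n,s}(f,f')$. On $K\times\RR\times\St_{2n-2,n-1}$, the functions $R_tf_k(u)$ and $R_tf'_k(u)$ are smooth, compactly supported and independent of $s$. By \eqref{eq:Bound} for $n-1$, the function $\beta$ is therefore entire in $s$ with values in the smooth functions supported in a fixed compact interval. Hence $\rho_s(\beta)$ is entire as well, and the identity holds for all $s$.
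\end{proof}

\begin{proposition}\label{prop:Plancherel}
In each of the four families, with $s\neq n$, there is a constant $c>0$ such that
\[
\|f\|^2_{\calH_n}=c\int_K\int_\RR\|J_\tau f_k\|^2_{\calH_{n-1}}|\tau|^{n-1-\Re s}\,d\tau\,dk\qquad(f\in\calI_n^c(s)).
\]
\end{proposition}

\begin{proof}
In cases (2)--(4) take $f'=\overline f$ in Proposition~\ref{prop:Recursion}. Then $\widehat\beta(\tau)=\int_K\|J_\tau f_k\|^2\,dk$, and the constant in \eqref{eq:Riesz} is positive since $s<n$.

In case (1) the claim is the Euclidean Plancherel formula. Fix $u\in\St_{2n-2,n-1}$ and let $E$ be the orthogonal complement of $[u]$ in $\RR^{2n-1}$. It has dimension $n$ and contains the last basis vector $e_{2n-1}$. By \eqref{eq:Int1},
\[
\|f\|^2\doteq\int_K\int_E|\phi(k(v+[u]))|^2\,dv\,dk.
\]
For $l\in\upO(E)\subseteq K$, the Fourier transform of $v\mapsto\phi(k(v+[u]))$ at the point $\tau le_{2n-1}\in E$ is $J_\tau f_{kl}(u)$. Apply the Plancherel formula on $E$ in polar coordinates and absorb $l$ into $k$. This gives
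\[
\|f\|^2\doteq\int_K\int_\RR|J_\tau f_k(u)|^2|\tau|^{n-1}\,d\tau\,dk,
\]
and it remains to integrate over $u$.
\end{proof}

\section{Decomposing the restrictions}

The right hand side in Proposition~\ref{prop:Plancherel} is the norm of an induced representation of $M$. Both theorems follow from this observation.

\subsection{Restriction to \texorpdfstring{$M$}{M}}

Let $\sigma(q)=e^{ib}\varpi(a)$ for $q\in S$, with $a$ and $b$ as in the introduction. We identify $M/S$ with $\RR^{2n-1}\setminus\{0\}$ by sending $m=\left(\begin{smallmatrix}h&v\\0&1\end{smallmatrix}\right)$ to $\zeta=(h^\intercal)^{-1}e_{2n-1}$. The unitarily induced representation $\Ind_S^M(\sigma)$ acts by left translation on the measurable functions $F:M\to\calH_{n-1}$ with
\[
F(mq)=|\det q|^{-\frac12}\sigma(q)^{-1}F(m)\quad(q\in S),\qquad\|F\|^2=\int_{\RR^{2n-1}}|\det m|\,\|F(m)\|^2\,d\zeta<\infty.
\]
Put $d_\tau=\diag(I_{2n-2},\tau^{-1},1)$. For $m=kd_\tau$ we have $\zeta=\tau ke_{2n-1}$, so in polar coordinates
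\begin{equation}\label{eq:InducedNorm}
\|F\|^2\doteq\int_K\int_\RR\|F(kd_\tau)\|^2|\tau|^{2n-3}\,d\tau\,dk.
\end{equation}

We use Mackey's irreducibility criterion (see \cite[Chapter 6]{Fol95}). If $S$ is the stabilizer of a unitary character of the abelian normal factor of a semidirect product $M$, and $\sigma$ is an irreducible unitary representation of $S$ in which that factor acts by this character, then $\Ind_S^M(\sigma)$ is irreducible. It applies here with $M=H\ltimes\RR^{2n-1}$ and the character $v\mapsto e^{iv_{2n-1}}$.

\begin{theorem}\label{thm:Mirabolic}
A positive multiple of the map
\[
Wf(m)=J_1\big(\pi(m)^{-1}f\big)\qquad(f\in\calI_n^c(s),\ m\in M)
\]
extends to a unitary isomorphism $\pi|_M\to\Ind_S^M(\sigma)$.
\end{theorem}

\begin{proof}
By construction $W$ intertwines $\pi|_M$ with left translation. The function $Wf$ is continuous, and it transforms correctly under $S$ by Lemma~\ref{lem:Equivariance} with $r=1$. Since $\pi(k)^{-1}f=\pm f_k$, the same lemma with $q=d_\tau$ and \eqref{eq:Parameters} give
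\[
\|Wf(kd_\tau)\|^2=|\tau|^{2-n-\Re s}\|J_\tau f_k\|^2.
\]
Insert this into \eqref{eq:InducedNorm}. The total exponent of $|\tau|$ is $n-1-\Re s$, so a positive multiple of $W$ is isometric by Proposition~\ref{prop:Plancherel}. It extends to $\calH_n$ by Lemma~\ref{lem:Density}. The image of the extension is closed, non-zero and $M$-invariant, hence it is all of $\Ind_S^M(\sigma)$.
\end{proof}

\subsection{Branching laws}

The last step is the one described in \cite[Remark 5.10]{DF25}.

\begin{corollary}\label{cor:Branching}
In each of the four families, with $s\neq n$,
\[
\pi|_H\simeq\bigoplus_{\eta\in\ZZ/2\ZZ}\int_{i\RR}^\oplus\Ind_{Q_H}^H(\varpi\otimes\chi_{\eta,\nu})\,d\nu.
\]
\end{corollary}

\begin{proof}
Since $M=HS$, restricting functions to $H$ identifies $\Ind_S^M(\sigma)|_H$ with $\Ind_{S\cap H}^H(\varpi)$. The group $S\cap H$ is the kernel of the homomorphism $Q_H\to\RR^\times$, $\left(\begin{smallmatrix}a&*\\0&r\end{smallmatrix}\right)\mapsto r$, and $\varpi(a)$ is a representation of all of $Q_H$. Thus, by the Plancherel theorem for $\RR^\times$,
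\[
\Ind_{S\cap H}^{Q_H}(\varpi)\simeq\varpi\otimes L^2(\RR^\times)\simeq\bigoplus_{\eta\in\ZZ/2\ZZ}\int_{i\RR}^\oplus\varpi\otimes\chi_{\eta,\nu}\,d\nu.
\]
Unitary induction can be performed in stages and commutes with direct integrals \cite{Mac52}. The claim now follows from Theorem~\ref{thm:Mirabolic}.
\end{proof}

The integrands are irreducible, since unitary parabolic induction preserves irreducibility for real general linear groups \cite{Vog86}.

\begin{remark}
Irreducibility entered the proof of Theorem~\ref{thm:Mirabolic} only for $\varpi$, and the theorem returns it for $\pi|_M$. As $\varpi$ is one-dimensional for $n=1$ and for $s=n-1$, the irreducibility quoted in Section~\ref{sec:Unitary} also follows from the argument, by induction on $n$.
\end{remark}

\begin{remark}\label{rem:HalfLine}
One can see directly that $i\RR$ cannot be replaced by $i\RR_+$. Let $\lambda=(\frac s2,-\frac s2)$ be real. Then $f\mapsto\overline f$ is antiunitary and commutes with $\pi$. So the spectrum in $\pi$ of the one-parameter subgroup $\{e^yI_{2n-1}:y\in\RR\}$ of $H$ is symmetric about the origin. This subgroup acts on $\Ind_{Q_H}^H(\varpi\otimes\chi_{\eta,\nu})$ by the scalar $e^{y\nu}$, so in an integral over $i\RR_+$ its spectrum would be a half-line. The Mellin decomposition in \cite[Proposition 4.1]{DF25}, from which the branching laws are derived there, is also taken over the full line.
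\end{remark}

\end{document}
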